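\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Text}{T_{\mathrm{ext}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Two neutral loci after a selective sweep]{A forward proof of the sampling formula for two linked neutral loci after a selective sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brink-Spalink and Smadi found the asymptotic law of the ancestral partition of two neutral loci, in a sample taken after a hard selective sweep in a birth and death process with competition. We give a short and self-contained proof of their formulas, under the same assumptions and for both positions of the selected locus. We colour the founders at random and read the formulas from a law of large numbers for the colour frequencies. The proof needs no backward process and no coupling with branching processes.
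\end{abstract}

\section*{Introduction}

When a beneficial allele $a$ replaces a resident allele $A$, the neutral alleles of the first mutant spread with it, unless recombination detaches them. We consider this effect for two neutral loci, in a haploid sexual population whose size is regulated by competition. A sample is drawn when $A$ disappears, and the question is which of its neutral alleles come from the same individual of the initial population.

The study of hitchhiking began with the deterministic model of Maynard Smith and Haigh \cite{MH}, and Barton \cite{Ba} showed the role of the early random fluctuations of the mutant population. For a population of constant size, sampling formulas for one neutral locus were proved by Schweinsberg and Durrett \cite{SD} and by Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW}. Pfaffelhuber and Studeny \cite{PS} treated two loci. For a population of varying size, and building on Champagnat's description of an invasion \cite{Ch}, Smadi \cite{Sm} dealt with one neutral locus, and Brink-Spalink and Smadi \cite{BS} with two. The proof in \cite{BS} follows the sampled lineages backwards in time, and requires precise estimates on the numbers of births and deaths at each population size.

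In this paper we prove the two theorems of \cite{BS} by working forwards in time. We give the mutant the colour $0$, and each initial resident a random colour among $m$ others. The sweep lasts a time of order $\log K$, where $K$ is the carrying capacity. Over such a time the colour frequencies follow a differential equation which can be solved by hand. A sample from a large population with nearly deterministic frequencies is nearly i.i.d., and for large $m$ its colours reveal its ancestral partition. Our tools are Dynkin's formula, Doob's inequalities and Gronwall's lemma.

Section \ref{model} contains the model and the theorems, and Section \ref{comparison} relates our argument to earlier ones. In Section \ref{dynamics} we state what we need about the population sizes. The theorems are proved in Section \ref{main} from two propositions, whose proofs occupy Sections \ref{sizes} and \ref{frequencies}. The Appendix recalls the standard martingale facts that we use.

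\section{Model and results}\label{model}

The model is that of \cite{BS}. Each individual has a selected locus $SL$, whose allele $\alpha\in\{A,a\}$ is called its type, and two neutral loci $N1$ and $N2$. Let $N_\alpha(t)$ be the number of individuals of type $\alpha$ at time $t$, and set $n_\alpha=N_\alpha/K$ and $n=(n_A,n_a)$. An individual of type $\alpha$ gives birth at rate $f_\alpha$ and dies at rate
$$d_\alpha(n)=D_\alpha+C_{\alpha,A}n_A+C_{\alpha,a}n_a .$$
These parameters are non-negative and do not depend on $K$, and $C_{\alpha,\alpha}>0$.

The individual giving birth is the mother, and transmits its type. The father is drawn independently from the whole population, an individual of type $\alpha'$ having weight $f_{\alpha'}$. Two crossovers then occur independently, with probabilities $r_1$ and $r_2$ which may depend on $K$. In the geometry $SL-N1-N2$, the first lies between $SL$ and $N1$ and the second between $N1$ and $N2$. In the geometry $N1-SL-N2$, the $j$th lies between $SL$ and $Nj$. A neutral allele comes from the father if exactly one crossover separates it from $SL$, and from the mother otherwise.

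We define the growth rates, the equilibrium densities and the invasion fitnesses by
$$\rho_\alpha=f_\alpha-D_\alpha,\quad g_\alpha(n)=f_\alpha-d_\alpha(n),\quad \bar n_\alpha=\frac{\rho_\alpha}{C_{\alpha,\alpha}},\quad S_{aA}=g_a(\bar n_A,0),\quad S_{Aa}=g_A(0,\bar n_a).$$

\begin{ass}\label{ass}
$(N_A(0),N_a(0))=(\lfloor \bar n_AK\rfloor,1)$, and
$$\bar n_A>0,\qquad \bar n_a>0,\qquad S_{Aa}<0<S_{aA},\qquad \limsup_{K\to\infty}\,(r_1+r_2)\log K<\infty .$$
\end{ass}

The end of the sweep and the event of fixation are
$$\Text=\inf\{t\ge0:N_A(t)=0\},\qquad \Fix=\{\Text<\infty,\ N_a(\Text)>0\}.$$
Fix an integer $d\geq1$. On $\Fix$, sample $d$ individuals uniformly without replacement at time $\Text$, and let $(i,j)$ denote the allele of the $i$th one at locus $Nj$. (The conditional probability that fewer than $d$ individuals are alive tends to $0$, and any convention may be used in that case.)

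\begin{defi}
A marked partition is a partition of $\{1,\dots,d\}\times\{1,2\}$ with at most one marked block. The ancestral partition $\Theta^K_d$ puts two sampled alleles in the same block when they descend from the same individual alive at time $0$. The block descending from the mutant, if there is one, is marked.
\end{defi}

\begin{defi}\label{classes}
Let $\Delta_d$ be the set of marked partitions in which every $i\le d$ belongs to one of the following classes:
\begin{enumerate}[\quad 1.]
\item $(i,1)$ and $(i,2)$ lie in the marked block;
\item $(i,1)$ lies in the marked block and $\{(i,2)\}$ is an unmarked block;
\item $(i,2)$ lies in the marked block and $\{(i,1)\}$ is an unmarked block;
\item $\{(i,1),(i,2)\}$ is an unmarked block;
\item $\{(i,1)\}$ and $\{(i,2)\}$ are unmarked blocks.
\end{enumerate}
We write $|\pi|_k$ for the number of indices of class $k$ in $\pi$.
\end{defi}

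Recording the class of each index is a bijection from $\Delta_d$ to $\{1,\dots,5\}^d$. Let
$$L=\log K,\quad t_1=\frac{L}{S_{aA}},\quad t_2=\frac{L}{|S_{Aa}|},\qquad q_1=e^{-f_ar_1t_1},\quad q_2=e^{-f_ar_2t_1},\quad \bar q_2=e^{-f_ar_2t_2},$$
and
\begin{equation}\label{q3}
q_3=f_ar_1\int_0^{t_1}e^{-f_Ar_2s-f_a(r_1+r_2)(t_1-s)}\,ds=\frac{r_1(q_2^{f_A/f_a}-q_1q_2)}{r_1+r_2(1-f_A/f_a)},
\end{equation}
the last expression being valid when its denominator is not zero. We can now state the results of \cite{BS}, with the convention $0^0=1$.

\begin{theo}[Geometry $SL-N1-N2$]\label{th1}
Under Assumption \ref{ass}, every marked partition $\pi$ satisfies
\begin{equation}\label{formula}
\lim_{K\to\infty}\Big|\P(\Theta^K_d=\pi\mid\Fix)-\mathbf 1_{\{\pi\in\Delta_d\}}\prod_{k=1}^5p_k^{|\pi|_k}\Big|=0,
\end{equation}
where
\begin{gather*}
p_1=q_1q_2[1-(1-q_1)(1-\bar q_2)],\qquad p_2=q_1[1-q_1q_2-q_2\bar q_2(1-q_1)],\\
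p_3=q_1q_2(1-\bar q_2)(1-q_1),\qquad p_4=\bar q_2q_3,\qquad p_5=(1-q_1)(1-q_1q_2(1-\bar q_2))-\bar q_2q_3 .
\end{gather*}
\end{theo}

\begin{theo}[Geometry $N1-SL-N2$]\label{th2}
Under Assumption \ref{ass}, the limit \eqref{formula} holds with
$$p_1=q_1q_2,\quad p_2=q_1(1-q_2),\quad p_3=(1-q_1)q_2,\quad p_4=0,\quad p_5=(1-q_1)(1-q_2).$$
\end{theo}

\begin{rem}
The factor $0^{|\pi|_4}$ is left out of the display in \cite[Theorem 2]{BS}. The comments following that theorem explain that class 4 is absent in the limit, so the statement above is the intended one.
\end{rem}

\section{Comparison with previous work}\label{comparison}

The only earlier proof of Theorems \ref{th1} and \ref{th2} that we know is that of \cite{BS}, which extends methods of \cite{SD,Sm}. It cuts the sweep into three phases and couples the population with two auxiliary processes. It then estimates means and covariances of upcrossing numbers, computes the probability of each genealogical scenario, bounds the probabilities of unwanted coalescences, and proves that the sampled individuals are asymptotically independent. Here the scenarios are replaced by four linear differential equations, independence follows from the law of large numbers, and coalescences are excluded by letting the number of colours grow. We use no result of \cite{BS}, \cite{Sm} or \cite{Ch}. Like \cite{BS}, we obtain a first order approximation, and not the finer ones that \cite{SD,EPW,PS} give at constant population size.

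The closest precursor of our argument is Smadi's semimartingale decomposition of the allele frequencies at one neutral locus \cite[Proposition 1]{Sm}. Equation \eqref{decomp} below is its two-locus version. In \cite{Sm}, the regime $r\log K=O(1)$ is nevertheless treated through genealogies. Our point is that the decomposition suffices in this regime too, and that it determines the whole ancestral partition. Deterministic equations for haplotype frequencies during a sweep have a long history \cite{MH,SSL,AHB}. Colouring the founders is a form of the classical duality between allele frequencies and genealogies (see \cite{Du}).

The picture of the sweep in Proposition \ref{prosizes} is also known. It comes from Champagnat \cite{Ch}. Piecewise linear limits for logarithms of population sizes appear in \cite{DM,CMT}, and \cite{BHTW} studies them in detail for a sweep in the Moran model. We include a direct proof, which requires neither branching processes nor convergence to the Lotka--Volterra system. It applies to the random process two devices going back to Volterra (see \cite{HS}): a monotone combination of the logarithms of the two sizes, and the computation of time averages from these logarithms.

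\section{Dynamics of the sweep}\label{dynamics}

Assumption \ref{ass} is in force from now on, and $K$ is large. The letter $c$ denotes a finite constant which does not depend on $K$ and may change from line to line. We write $\oP(u_K)$ for a quantity whose ratio to $u_K$ tends to $0$ in probability. For a process, this is meant uniformly on the time interval considered. ``With high probability'' means with probability tending to $1$.

Since $g_\alpha(0,0)=\rho_\alpha>0$ and $g_a(\bar n_A,0)>0$, we can fix $\eps\in(0,\bar n_A/2)$ such that, for $n\in\R_+^2$,
\begin{align}
g_A(n)\ge\eps\ \text{ and }\ g_a(n)\ge\eps&\quad\text{if } n_A+n_a\le2\eps,\label{eps1}\\
g_a(n)\ge\eps&\quad\text{if } n_A\le\bar n_A+2\eps\text{ and } n_a\le\eps.\label{eps2}
\end{align}
Let
$$\D=\{n\in\R_+^2:\ n_A+n_a>\eps,\ n_A<\bar n_A+2\eps,\ n_a<\bar n_a+2\eps\},$$
and define the stopping time
$$\zeta=\inf\{t\ge0:\ n(t)\notin\D\text{ or }N_A(t)N_a(t)=0\}\wedge(t_1+t_2+L).$$
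Before $\zeta$, the individual rates are bounded and the total population size is of order $K$. All our martingales are stopped at $\zeta$.

The next proposition, proved in Section \ref{sizes}, says that the mutants are rare until time $t_1$, and that the residents are rare afterwards, for a further time close to $t_2$.

\begin{pro}\label{prosizes}
We have $\liminf_{K\to\infty}\P(\Fix)>0$. Moreover, under $\P(\cdot\mid\Fix)$:
\begin{enumerate}[\quad\rm(i)]
\item $\zeta=\Text$ with high probability, and $\Text=t_1+t_2+\oP(L)$;
\item for each $\theta>0$, with high probability, $N_A\ge L^2$ on $[0,t_1]$ and $N_a\ge L^2$ on $[\theta L,\Text]$;
\item $\displaystyle \int_0^{t_1}n_a\,ds+\int_{t_1}^{\Text}n_A\,ds+\int_0^{\Text}\Big(\frac1{N_A}+\frac1{N_a}\Big)ds=\oP(L)$.
\end{enumerate}
\end{pro}

By the first assertion, an event of vanishing probability under $\P$ also has vanishing probability under $\P(\cdot\mid\Fix)$. We may therefore carry out all martingale computations without conditioning.

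\section{Proofs of the main results}\label{main}

\subsection{Colours and their frequencies}

Fix an integer $m\geq1$, on which the constants $c$ may now depend. Let $U$ be the uniform law on $\{1,\dots,m\}$. At time $0$, give the colour $0$ to both neutral alleles of the mutant. For each resident, draw a colour with law $U$ and give it to both of its neutral alleles. These draws are independent of each other, and of all births, deaths, choices of parents and crossovers. Colours are inherited with the alleles, so each individual carries a \emph{haplotype} in $\mathcal H=\{0,\dots,m\}^2$.

Let $P_\alpha(t)$ be the empirical law of the haplotypes of the individuals of type $\alpha$. We leave it unchanged when the last such individual dies. For a law $P$ on $\mathcal H$, we write $P^1$ and $P^2$ for its marginals, and $\|\cdot\|$ is the $\ell^1$ norm. The five classes of Definition \ref{classes} correspond to the laws
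$$\nu_1=\delta_0\otimes\delta_0,\quad \nu_2=\delta_0\otimes U,\quad \nu_3=U\otimes\delta_0,\quad \nu_4=\frac1m\sum_{j=1}^m\delta_{(j,j)},\quad \nu_5=U\otimes U .$$
In particular $P_a(0)=\nu_1$, and $P_A(0)=\nu_4+\oP(1)$ by the law of large numbers.

Suppose that the haplotypes of a mother and a father are independent, with laws $P$ and $Q$. A double crossover has probability $r_1r_2=O(L^{-2})$, so the haplotype of their child has law
\begin{equation}\label{child}
P+R(P,Q)+O(L^{-2}),
\end{equation}
where
$$R(P,Q)=\begin{cases}
r_1(Q-P)+r_2(P^1\otimes Q^2-P)&\text{in the geometry }SL-N1-N2,\\
r_1(Q^1\otimes P^2-P)+r_2(P^1\otimes Q^2-P)&\text{in the geometry }N1-SL-N2.
\end{cases}$$
For all laws $P,Q,\tilde P,\tilde Q$ we have
\begin{equation}\label{lip}
\|R(P,Q)\|\le\frac cL,\qquad \|R(P,Q)-R(\tilde P,\tilde Q)\|\le\frac cL\big(\|P-\tilde P\|+\|Q-\tilde Q\|\big).
\end{equation}
Most fathers are of type $A$ before $t_1$, and of type $a$ afterwards. This leads to the system
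\begin{equation}\label{ode}
\begin{aligned}
&\dot\mu_A=f_AR(\mu_A,\mu_A),\qquad \dot\mu_a=f_aR(\mu_a,\mu_A)&&\text{on }[0,t_1],\\
&\dot\mu_a=f_aR(\mu_a,\mu_a)&&\text{on }[t_1,\infty),
\end{aligned}
\end{equation}
started from $\mu_A(0)=\nu_4$ and $\mu_a(0)=\nu_1$.

\begin{lem}\label{solve}
In each geometry, the solution of \eqref{ode} consists of probability measures, and $\mu_a(t_1+t_2)=\sum_{k=1}^5p_k\nu_k$. The $p_k$ are non-negative and sum to $1$.
\end{lem}

\begin{proof}
The vector field is polynomial, so it is enough to exhibit a solution. Set $r=r_2$ in the geometry $SL-N1-N2$ and $r=r_1+r_2$ in the other. Then $R(P,P)=r(P^1\otimes P^2-P)$, and the equation $\dot\mu=fR(\mu,\mu)$ started from a law $P$ has the solution
\begin{equation}\label{relax}
\mu(t)=e^{-frt}P+(1-e^{-frt})\,P^1\otimes P^2 .
\end{equation}
Hence $\mu_A(t)=e^{-f_Art}\nu_4+(1-e^{-f_Art})\nu_5$, and both of its marginals equal $U$. We write $U_q=q\delta_0+(1-q)U$.

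\emph{Geometry $SL-N1-N2$.} On $[0,t_1]$, the measure $\mu_a=x_1\nu_1+x_2\nu_2+x_4\nu_4+x_5\nu_5$ satisfies $\mu_a^1\otimes U=(x_1+x_2)\nu_2+(x_4+x_5)\nu_5$. It therefore solves \eqref{ode} if
\begin{align*}
\dot x_1&=-f_a(r_1+r_2)x_1,& \dot x_4&=f_ar_1e^{-f_Ar_2t}-f_a(r_1+r_2)x_4,\\
\dot x_2&=f_ar_2x_1-f_ar_1x_2,& \dot x_5&=f_ar_1(1-e^{-f_Ar_2t})+f_ar_2x_4-f_ar_1x_5,
\end{align*}
with initial values $x_1=1$ and $x_2=x_4=x_5=0$. These functions stay non-negative, with sum $1$. At time $t_1$ we find $x_1=q_1q_2$, $x_1+x_2=q_1$ and, by \eqref{q3}, $x_4=q_3$. The marginals of $\mu_a(t_1)$ are thus $U_{q_1}$ and $U_{q_1q_2}$, and \eqref{relax} gives
$$\mu_a(t_1+t_2)=\bar q_2\big[q_1q_2\nu_1+q_1(1-q_2)\nu_2+q_3\nu_4+(1-q_1-q_3)\nu_5\big]+(1-\bar q_2)\,U_{q_1}\otimes U_{q_1q_2}.$$
Expanding the last product yields the coefficients of Theorem \ref{th1}.

\emph{Geometry $N1-SL-N2$.} On $[0,t_1]$ the equation reads
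$$\dot\mu_a=f_ar_1(U\otimes\mu_a^2-\mu_a)+f_ar_2(\mu_a^1\otimes U-\mu_a),$$
and is solved by $\mu_a(t)=U_{\exp(-f_ar_1t)}\otimes U_{\exp(-f_ar_2t)}$. By \eqref{relax}, a product law does not change after $t_1$. Hence $\mu_a(t_1+t_2)=U_{q_1}\otimes U_{q_2}$, which yields the coefficients of Theorem \ref{th2}.
\end{proof}

The following law of large numbers is proved in Section \ref{frequencies}.

\begin{pro}\label{prolln}
For each $m$, under $\P(\cdot\mid\Fix)$, we have $P_a(\Text)=\mu_a(t_1+t_2)+\oP(1)$.
\end{pro}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

To \emph{colour} a marked partition, give the colour $0$ to its marked block and independent colours of law $U$ to its other blocks. The result is an element of $\mathcal H^d$. We try to recover the partition from this element by grouping equal colours and marking the colour $0$. This fails only if two unmarked blocks have the same colour, which has probability at most $\binom{2d}2/m\le2d^2/m$.

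Let $\Theta'$ be the random element of $\Delta_d$ in which the classes of $1,\dots,d$ are independent with law $(p_k)$. Its law is the one appearing in \eqref{formula}. By Lemma \ref{solve}, its colouring has law $\mu^{\otimes d}$, where $\mu=\mu_a(t_1+t_2)$.

Now condition on $\Fix$. The initial colours are independent of the genealogy, so the $d$ sampled haplotypes are distributed as the colouring of $\Theta^K_d$. Compare sampling with and without replacement. Given the coloured population at time $\Text$, the law of these haplotypes is within total variation distance
$$\frac{d^2}{N_a(\Text)}+d\,\|P_a(\Text)-\mu\|$$
of $\mu^{\otimes d}$. This bound tends to $0$ in probability, by Proposition \ref{prosizes}(i)--(ii) and Proposition \ref{prolln}. Hence the total variation distance between the laws of the colourings of $\Theta^K_d$ and $\Theta'$ tends to $0$. Applying the recovery map to both, we get
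$$\limsup_{K\to\infty}\big|\P(\Theta^K_d=\pi\mid\Fix)-\P(\Theta'=\pi)\big|\le\frac{4d^2}m .$$
The left side does not depend on $m$, so it is zero. \qed

\section{Population sizes during the sweep}\label{sizes}

In this section we prove Proposition \ref{prosizes}. We write $\G$ for the generator of $(N_A,N_a)$, and omit the argument $n$ of $g_\alpha$ and $d_\alpha$.

\subsection{Exponential test functions}

\begin{lem}\label{expo}
We have
\begin{enumerate}[\quad\rm(a)]
\item $\P(n(\zeta)\notin\D)\to0$;
\item $\limsup_{K\to\infty}\P(N_a(\zeta)=0)<1$;
\item $\E\int_0^\zeta ds/N_\alpha(s)=o(L)$ for $\alpha\in\{A,a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda\in\R$, set $\psi_\alpha(\lambda)=f_\alpha(e^\lambda-1)+d_\alpha(e^{-\lambda}-1)$. Then
$$\G e^{\lambda N_\alpha}=\psi_\alpha(\lambda)N_\alpha e^{\lambda N_\alpha},\qquad \G e^{\lambda(N_A+N_a)}=\big(\psi_A(\lambda)N_A+\psi_a(\lambda)N_a\big)e^{\lambda(N_A+N_a)}.$$
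As $\lambda\to0$, we have $\psi_\alpha(\lambda)=\lambda g_\alpha+O(\lambda^2)$ uniformly on $\D$. Also $g_\alpha\le-C_{\alpha,\alpha}\eps$ when $n_\alpha\ge\bar n_\alpha+\eps$. We can thus fix $\lambda>0$ such that, on $\D$,
\begin{equation}\label{psi}
\psi_\alpha(-\lambda)\le-\lambda\eps/2\ \text{ if }g_\alpha\ge\eps,\qquad \psi_\alpha(\lambda)\le0\ \text{ if }n_\alpha\ge\bar n_\alpha+\eps .
\end{equation}

(a) The function
$$\Phi=e^{\lambda K(\eps-n_A-n_a)}+e^{\lambda K(n_A-\bar n_A-2\eps)}+e^{\lambda K(n_a-\bar n_a-2\eps)}$$
is at least $1$ outside $\D$, and its initial value tends to $0$. By \eqref{eps1} and \eqref{psi}, at any point of $\D$ each of the three terms either has non-positive drift or is at most $e^{-\lambda\eps K}$. Hence $\G\Phi\le cKe^{-\lambda\eps K}$ on $\D$. Since $\zeta\le cL$, Dynkin's formula gives $\E\,\Phi(n(\zeta))\to0$.

(b) On $\D$ we have
$$\G e^{-\lambda N_a}\le-\frac{\lambda\eps}2N_ae^{-\lambda N_a}+cKe^{-\lambda\eps K}.$$
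This follows from \eqref{eps2} and \eqref{psi} if $n_a\le\eps$, and from $N_ae^{-\lambda N_a}\le cKe^{-\lambda\eps K}$ otherwise. Dynkin's formula gives
\begin{equation}\label{small}
\P(N_a(\zeta)=0)+\frac{\lambda\eps}2\,\E\int_0^\zeta N_ae^{-\lambda N_a}ds\le e^{-\lambda}+o(1).
\end{equation}

(c) The condition $S_{Aa}<0$ forces $C_{A,a}>0$, so $d_A\ge\eps\min(C_{A,A},C_{A,a})>0$ on $\D$. We can thus fix $\lambda'\ge\lambda$ such that $\psi_A(-\lambda')\ge1$ on $\D$. Then $\G e^{-\lambda'N_A}\ge N_Ae^{-\lambda'N_A}$. By Dynkin's formula for $\alpha=A$, and by \eqref{small} for $\alpha=a$,
$$\E\int_0^\zeta N_\alpha e^{-\lambda'N_\alpha}ds\le c .$$
For all integers $j,k\ge1$ we have $1/k\le1/j+e^{\lambda'j}ke^{-\lambda'k}$. Hence $\E\int_0^\zeta ds/N_\alpha\le cL/j+ce^{\lambda'j}$, with $c$ independent of $j$. Divide by $L$, and let first $K$ and then $j$ tend to infinity.
\end{proof}

\subsection{Proof of Proposition \ref{prosizes}}

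We work under $\P$, on the interval $[0,\zeta]$, until the last step.

\smallskip
\noindent\textbf{Step 1: logarithms of the sizes.}
Let $X_\alpha=\sum_{k=1}^{N_\alpha}1/k$. Then $X_\alpha=0$ if $N_\alpha=0$, and $\log N_\alpha\le X_\alpha\le1+\log N_\alpha$ otherwise. Before $\zeta$,
$$\G X_\alpha=\frac{f_\alpha N_\alpha}{N_\alpha+1}-d_\alpha=g_\alpha-\frac{f_\alpha}{N_\alpha+1}.$$
The bracket of the martingale part of $X_\alpha$ grows at rate at most $(f_\alpha+d_\alpha)/N_\alpha\le c$. By \eqref{doob}, the supremum of this martingale has second moment $O(L)$. Together with Lemma \ref{expo}(c), this gives
\begin{equation}\label{logs}
X_A(t)=L+\int_0^tg_A\,ds+\oP(L),\qquad X_a(t)=\int_0^tg_a\,ds+\oP(L).
\end{equation}
Since the total size is of order $K$, we also have
\begin{equation}\label{max}
\max(X_A,X_a)=L+O(1).
\end{equation}

\noindent\textbf{Step 2: the types are exchanged only once.}
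Set
$$V(t)=-\frac L{\rho_a}+\int_0^t\Big(\frac{g_a}{\rho_a}-\frac{g_A}{\rho_A}\Big)ds .$$
By the definition of the invasion fitnesses, there is a constant $v>0$ such that, on $\D$,
$$\frac{g_a}{\rho_a}-\frac{g_A}{\rho_A}=\frac{S_{aA}}{\rho_a\bar n_A}\,n_A+\frac{|S_{Aa}|}{\rho_A\bar n_a}\,n_a\ge v .$$
The two quantities $(L-X_A)/\rho_A$ and $(L-X_a)/\rho_a$ have difference $V+\oP(L)$ by \eqref{logs}, and minimum $O(1)$ by \eqref{max}. Hence, with $V^\pm=\max(\pm V,0)$,
\begin{equation}\label{Vpm}
X_A=L-\rho_AV^++\oP(L),\qquad X_a=L-\rho_aV^-+\oP(L).
\end{equation}
Let $\sigma$ be the time at which $V$ reaches $0$, with $\sigma=\zeta$ if it does not. Then $V(s)\le-v(\sigma-s)$ on $[0,\sigma]$ and, if $\sigma<\zeta$, $V(s)\ge v(s-\sigma)$ on $[\sigma,\zeta]$.

Let $\eta=\oP(L)$ be the supremum of the absolute errors in \eqref{Vpm}. Since $n_\alpha\le e^{X_\alpha-L}$, we have
$$n_a(s)\le\min\big(c,e^{\eta-\rho_av(\sigma-s)}\big)\ \text{ for }s<\sigma,\qquad n_A(s)\le\min\big(c,e^{\eta-\rho_Av(s-\sigma)}\big)\ \text{ for }s>\sigma .$$
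Integrating these bounds gives
\begin{equation}\label{rare}
\int_0^\sigma n_a\,ds+\int_\sigma^\zeta n_A\,ds\le c(1+\eta)=\oP(L).
\end{equation}

\noindent\textbf{Step 3: the two slopes.}
On $[0,\sigma]$ we have $X_A=L+\oP(L)$ by \eqref{Vpm}, so $\int_0^tg_A\,ds=\oP(L)$ by \eqref{logs}. Eliminating $n_A$ between the two growth rates gives
$$g_a=S_{aA}+\frac{C_{a,A}}{C_{A,A}}\,g_A+O(n_a).$$
We integrate this identity and use \eqref{logs} and \eqref{rare}:
\begin{equation}\label{up}
X_A(t)=L+\oP(L),\qquad X_a(t)=S_{aA}t+\oP(L),\qquad 0\le t\le\sigma .
\end{equation}
If $\sigma<\zeta$, the same argument applies on $[\sigma,\zeta]$ with the types exchanged, using the identity $g_A=S_{Aa}+(C_{A,a}/C_{a,a})g_a+O(n_A)$. On this event,
\begin{equation}\label{down}
X_a(t)=L+\oP(L),\qquad X_A(t)=L-|S_{Aa}|(t-\sigma)+\oP(L),\qquad \sigma\le t\le\zeta .
\end{equation}

\noindent\textbf{Step 4: conclusion.}
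As $X_a\le L+O(1)$ and $X_A\ge0$, equations \eqref{up} and \eqref{down} imply $\sigma\le t_1+\oP(L)$ and $\zeta-\sigma\le t_2+\oP(L)$. So $\zeta<t_1+t_2+L$ with high probability. By Lemma \ref{expo}(a), with high probability one of the two types dies out at time $\zeta$. If this type is $A$, then $\Fix$ occurs. Lemma \ref{expo}(b) therefore gives $\liminf\P(\Fix)>0$.

Now condition on $\Fix$. Type $a$ is then alive up to time $\Text\ge\zeta$, so with high probability $\zeta=\Text$ and $X_A(\zeta)=0$. By \eqref{up}, this implies $\sigma<\zeta$ with high probability. Comparing \eqref{up} and \eqref{down} at time $\sigma$, and evaluating \eqref{down} at time $\zeta$, we get
$$\sigma=t_1+\oP(L),\qquad \zeta-\sigma=t_2+\oP(L).$$
This proves (i). It also shows that $X_A=L+\oP(L)$ on $[0,t_1]$ and $X_a(t)=\min(S_{aA}t,L)+\oP(L)$ on $[0,\zeta]$, which gives (ii). Finally, (iii) follows from Lemma \ref{expo}(c) and from \eqref{rare}, where $\sigma$ can be replaced by $t_1$ because $n$ is bounded. \qed

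\section{Haplotype frequencies during the sweep}\label{frequencies}

In this section we prove Proposition \ref{prolln}. The haplotype of a father has law
$$Q=\frac{f_AN_AP_A+f_aN_aP_a}{f_AN_A+f_aN_a}.$$
Before $\zeta$, the denominator is at least $K/c$, so
\begin{equation}\label{father}
\|Q-P_A\|\le cn_a,\qquad \|Q-P_a\|\le cn_A .
\end{equation}
Let $B_\alpha$ be the law of the haplotype of a newborn of type $\alpha$. It is given by \eqref{child} with $P=P_\alpha$.

A birth of type $\alpha$ adds $(\delta_z-P_\alpha)/(N_\alpha+1)$ to $P_\alpha$, where $z$ has law $B_\alpha$. If $N_\alpha\ge2$, a death of type $\alpha$ subtracts $(\delta_z-P_\alpha)/(N_\alpha-1)$, where $z$ has law $P_\alpha$. Deaths thus contribute no drift, and for $t\le\zeta$,
\begin{equation}\label{decomp}
P_\alpha(t)=P_\alpha(0)+f_\alpha\int_0^t\frac{N_\alpha}{N_\alpha+1}(B_\alpha-P_\alpha)\,ds+M_\alpha(t),
\end{equation}
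where $M_\alpha$ is a martingale under $\P$. The drift has norm at most $c/L$, by \eqref{child} and \eqref{lip}. The jumps have norm at most $4/N_\alpha$ and occur at rate at most $cN_\alpha$. Hence the bracket of each coordinate of $M_\alpha$ grows at rate at most $c/N_\alpha$.

\begin{lem}\label{noise}
Under $\P(\cdot\mid\Fix)$, we have $M_A=\oP(1)$ on $[0,t_1]$ and $M_a=\oP(1)$ on $[0,\zeta]$.
\end{lem}

\begin{proof}
Let $\tilde M_\alpha(t)=\int_0^t\mathbf 1_{\{N_\alpha(s-)\ge L^2\}}\,dM_\alpha(s)$. By \eqref{doob},
$$\E\sup_{t\le\zeta}\|\tilde M_\alpha(t)\|^2\le cL\cdot L^{-2}\longrightarrow0 .$$
Fix $\theta\in(0,1)$. By Proposition \ref{prosizes}(ii), with high conditional probability, $M_A=\tilde M_A$ on $[0,t_1]$, and $M_a$ and $\tilde M_a$ have the same increments on $[\theta L,\zeta]$. It remains to bound $M_a$ on $[0,\theta L]$.

During this period, few individuals of type $a$ have a haplotype other than $(0,0)$. Indeed, let $\xi=1-P_a(\{(0,0)\})$ be their proportion. It is non-negative, starts from $0$, and has drift at most $c/L$. Hence, under $\P$,
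$$\xi(t\wedge\zeta)+c\Big(\theta-\frac{t\wedge\zeta}L\Big),\qquad 0\le t\le\theta L,$$
is a non-negative supermartingale started from $c\theta$. By the maximal inequality, $\xi\le\sqrt\theta$ on $[0,\theta L\wedge\zeta]$ except on an event of probability at most $c\sqrt\theta$. Since $\|P_a(t)-P_a(0)\|=2\xi(t)$, equation \eqref{decomp} then gives $\|M_a\|\le2\sqrt\theta+c\theta$ on this interval. Altogether,
$$\limsup_{K\to\infty}\P\Big(\sup_{t\le\zeta}\|M_a(t)\|>c\sqrt\theta\ \Big|\ \Fix\Big)\le c\sqrt\theta,$$
with $c$ independent of $\theta$. Letting $\theta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prolln}]
We work under $\P(\cdot\mid\Fix)$, on the event $\{t_1<\zeta=\Text\}$, which has high probability. Let $\beta\in\{A,a\}$ and let $\bar\beta$ be the other type. By \eqref{child}, \eqref{lip} and \eqref{father}, before $\zeta$,
$$\Big\|\frac{N_\alpha}{N_\alpha+1}(B_\alpha-P_\alpha)-R(P_\alpha,P_\beta)\Big\|\le\frac cL\Big(n_{\bar\beta}+\frac1{N_\alpha}+\frac1L\Big).$$
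Take $\beta=A$ before $t_1$ and $\beta=a$ afterwards. By Proposition \ref{prosizes}(iii), the integral of the right side over $[0,\zeta]$ is $\oP(1)$. With Lemma \ref{noise}, equation \eqref{decomp} becomes
\begin{align*}
P_\alpha(t)&=\mu_\alpha(0)+f_\alpha\int_0^tR(P_\alpha,P_A)\,ds+\oP(1),&&0\le t\le t_1,\quad \alpha\in\{A,a\},\\
P_a(t)&=P_a(t_1)+f_a\int_{t_1}^tR(P_a,P_a)\,ds+\oP(1),&&t_1\le t\le\zeta .
\end{align*}
Up to the error terms, this is the integral form of \eqref{ode}. By \eqref{lip}, the distance $w=\|P_A-\mu_A\|+\|P_a-\mu_a\|$ satisfies
$$w(t)\le\oP(1)+\frac cL\int_0^tw(s)\,ds,\qquad 0\le t\le t_1 .$$
As $t_1\le cL$, Gronwall's lemma gives $w(t_1)=\oP(1)$. The same argument for $\|P_a-\mu_a\|$ on $[t_1,\zeta]$ gives $P_a(\Text)=\mu_a(\Text)+\oP(1)$. Finally $\|\dot\mu_a\|\le c/L$, so by Proposition \ref{prosizes}(i) we may replace $\mu_a(\Text)$ by $\mu_a(t_1+t_2)$.
\end{proof}

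\appendix
\section{Technical results}

We recall the following standard facts (see for instance \cite{DN}). Let $Z$ be a Markov chain with jump rates $q(z,z')$. Let $\zeta$ be a bounded stopping time, up to which $Z$ stays in a fixed finite set. For a real function $\varphi$, set
$$\G\varphi(z)=\sum_{z'}q(z,z')(\varphi(z')-\varphi(z)),\qquad \Gamma\varphi(z)=\sum_{z'}q(z,z')(\varphi(z')-\varphi(z))^2 .$$
Then
$$M(t)=\varphi(Z(t\wedge\zeta))-\varphi(Z(0))-\int_0^{t\wedge\zeta}\G\varphi(Z(s))\,ds$$
is a martingale with bracket $\int_0^{t\wedge\zeta}\Gamma\varphi(Z(s))\,ds$. The identity $\E M(\zeta)=0$ is Dynkin's formula. For any set $E$ of states, Doob's inequality gives
\begin{equation}\label{doob}
\E\sup_{t\le\zeta}\Big|\int_0^t\mathbf 1_E(Z(s-))\,dM(s)\Big|^2\le4\,\E\int_0^\zeta\mathbf 1_E(Z(s))\,\Gamma\varphi(Z(s))\,ds .
\end{equation}
We apply these facts to $Z=(N_A,N_a)$ in Section \ref{sizes}, and to $Z=(N_A,N_a,P_A,P_a)$ in Section \ref{frequencies}.

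\end{document}
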